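\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\A{{\cal A}}
\def\Pow{{\cal P}}
\def\tp{{\rm tp}}
\def\tc{{\rm tc}}
\def\OD{{\rm OD}}
\def\HOD{{\rm HOD}}
\def\HC{{\rm HC}}
\def\gap{\par\bigskip}
\begin{document}

\title{Ulm-type dichotomies without a group: On the definable cardinalities of quotient
spaces with analytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf \S0 Preface}\gap

This paper concerns the sizes of quotient spaces in $L(\R)$ under determinacy. We write
$|Y|_{L(\R)}\leq|Z|_{L(\R)}$ when $L(\R)$ contains an injection from $Y$ to $Z$. Thus
$|A/E|_{L(\R)}\leq|Z|_{L(\R)}$ says that the equivalence relation $E$ has definable complete
invariants in $Z$.

The main theorem of Hjorth's \cite{orbit} is a dichotomy of Ulm type. Assume $AD^{L(\R)}$, let a
Polish group $G$ act continuously on a Polish space $X$, and let $A\subset X$ be in $L(\R)$. Then
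either $A/G$ injects into $2^{<\omega_1}$, or $\R/\Q$ injects into $A/G$. The proof relies on the
group throughout: category quantifiers over $G$ produce the invariants, and stabilizers are used to
make the orbit relation Borel on suitable pieces.

We show that the group can be removed, and that no bound is needed on the complexity of the relation
as a set of pairs. It is enough to look at the classes one at a time.\gap

0.1. Theorem($AD^{L(\R)}$). Let $E\in L(\R)$ be an equivalence relation on a subset $A$ of a Polish
space, and suppose that each $E$-class is analytic. Then exactly one of the following holds:

(I) $|A/E|_{L(\R)}\leq|2^{<\omega_1}|_{L(\R)}$;

(II) $|\R/\Q|_{L(\R)}\leq|A/E|_{L(\R)}$.\gap

In particular the dichotomy holds for the restriction of any analytic equivalence relation to any set
in $L(\R)$. The bound in (I) cannot be lowered, since the reals coding a given element of
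$2^{<\omega_1}$ form an analytic set.

Apart from \cite{orbit}, the closest earlier result is that of Hjorth and Kechris
\cite{hjorthkechris}, who used sharps to obtain the dichotomy for an analytic equivalence relation on
a whole Polish space. For an arbitrary relation in $L(\R)$, Hjorth \cite{definable} showed that if (II)
fails then there are complete invariants in $\Pow(\kappa)$ for some ordinal $\kappa$, and Caicedo and
Ketchersid \cite{ck} extended this to natural models of $AD^+$. The content of 0.1 is the passage from
$\Pow(\kappa)$ to $2^{<\omega_1}$. When the classes are countable one can pass to a selector, as in
Chan and Jackson \cite{cj}. Relations with analytic classes were studied from another angle by Chan and
Magidor \cite{cm}. In the Solovay model the dichotomy needs no hypothesis on the classes, by Kanovei
\cite{kanovei}; under determinacy some hypothesis is necessary, since $\omega_2$ is a quotient of $\R$.

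The second theorem of \cite{orbit}, on invariants whose transitive closure is wellorderable, extends in
the same way.\gap

0.2. Theorem($AD^{L(\R)}$). Let $A$ and $E$ be as in 0.1. If
$|A/E|_{L(\R)}\leq|H(\kappa)^{L(\R)}|_{L(\R)}$ for some ordinal $\kappa$, then
$|A/E|_{L(\R)}\leq|\HC|_{L(\R)}$.\gap

One then wants to know how complicated the classes may be. Both theorems fail at the very next
step, even for a relation that is globally coanalytic.\gap

0.3. Theorem($AD^{L(\R)}$). There are a $\Pi^1_1$ equivalence relation $E$ on $2^\omega$ and an
$E$-invariant $\Pi^1_2$ set $A$ such that

(i) $|A/E|_{L(\R)}\leq|\Pow(\omega_1)^{L(\R)}|_{L(\R)}$, and hence
$|\R/\Q|_{L(\R)}\not\leq|A/E|_{L(\R)}$;

(ii) $|A/E|_{L(\R)}\not\leq|2^{<\omega_1}|_{L(\R)}$, and indeed
$|A/E|_{L(\R)}\not\leq|\HC|_{L(\R)}$.\gap

Together with Wadge's lemma this determines the exact range of the dichotomy.\gap

0.4. Corollary($AD^{L(\R)}$). Let $\Lambda$ be a collection of subsets of $2^\omega$, each in $L(\R)$,
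that is closed under continuous preimages. The following are equivalent:

(i) the conclusion of 0.1 holds for every $E\in L(\R)$ whose classes belong to $\Lambda$;

(ii) the conclusion of 0.2 holds for every such $E$;

(iii) every set in $\Lambda$ is analytic.\gap

The proof of 0.1 does not attempt to choose a point from each class, which is in general impossible. It
chooses a {\it countable forcing notion} whose generic point lies in the class. Chan \cite{chan} showed
that an ordinal definable class of a $\Sigma^1_1$ equivalence relation is represented by a forcing name in
$\HOD$. His forcing is an ultraproduct of Vop\v{e}nka algebras by the cone measure, following a technique
of Woodin, and the argument does not make it countable. We first divide the algebras by a back-and-forth
equivalence of countable length $\alpha$, an idea that goes back to the analyses of Borel sets by
Harrington \cite{harrington} and Stern \cite{stern}. An analytic set has no Borel rank to tell us which
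$\alpha$ to use. The main step, 3.3, is that almost every $\alpha$ works. The example in 0.3 is the
relation of having a common iterated ultrapower, and its analysis borrows Kunen's argument \cite{kunen}
for comparing two measures.

The background is in \S1. The forcing notions are introduced in \S2, and 0.1 and 0.2 are proved in \S3.
The example is built in \S4, which uses \S2 and \S3 only at 4.8.\gap\gap

{\bf \S1 In $L(\R)$}\gap

From now on we assume $AD^{L(\R)}$ and argue inside $L(\R)$, which satisfies ZF+DC+AD. The subscripts on
cardinalities are dropped. Every Polish space is Borel isomorphic to a Borel subset of $2^\omega$, so
we consider only subsets of $2^\omega$. For $s\in2^{<\omega}$, $N_s$ is the set of reals extending $s$,
and $\tc(Y)$ is the transitive closure of $Y$.

The first three parts of the following theorem can be found in \cite{kanamori}, and the last in
\cite[2.7]{orbit}.\gap

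1.1. Theorem. (i) There is no $\omega_1$-sequence of distinct reals. Hence a wellorderable family of
subsets of a countable set is countable, and $\omega_1$ is strongly inaccessible in each inner model of
ZFC.

(ii) (Martin) The cones generate a countably complete ultrafilter on the Turing degrees. Hence a function
from a cone to the subsets of a fixed countable set is constant on a cone.

(iii) (Solovay) The club filter on $\omega_1$ is a countably complete ultrafilter, and it is closed under
diagonal intersections.

(iv) $\R/\Q$ does not inject into $\Pow(\kappa)$ for any ordinal $\kappa$.\gap

``Almost every $\alpha$'' will refer to the ultrafilter of (iii). It is convenient to replace
$\infty$-Borel codes by the sets that arise in evaluating them.\gap

1.2. Definition. A {\it construction sequence} is a wellordered sequence $(A_\xi)_{\xi<\lambda}$ of
subsets of $2^\omega$ in which each term is clopen, or the complement of an earlier term, or the union of
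a set of earlier terms. An {\it $\infty$-Borel algebra} is a Boolean algebra of subsets of $2^\omega$ that
contains the clopen sets and is the range of a construction sequence. In particular such an algebra is
wellorderable. Generation of algebras always refers to finite Boolean operations.\gap

1.3. Lemma. Let $\A$ be an $\infty$-Borel algebra and $(C_i)_{i<\nu}$ a wellordered sequence of subsets of
$2^\omega$. Let $\A_i$ be the algebra generated by $\A\cup\{C_j:j<i\}$. Suppose that for each $i<\nu$,
either $C_i$ or its complement is a union of members of $\A_i$. Then $\A_\nu$ is an $\infty$-Borel algebra.

Proof. Start with a construction sequence for $\A$. Given one for $\A_i$, append $C_i$ and its complement
in a permissible order. Then close under complements and pairwise unions in $\omega$ rounds, listing each
round lexicographically. At limit stages take the union of the sequences built so far.$\Box$\gap

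1.4. Theorem(Woodin). Let $S$ be a set of ordinals.

(i) Every $\OD_S$ subset of $2^\omega$ is a term of an $\OD_S$ construction sequence.

(ii) Every member of a wellorderable $\OD_S$ set is $\OD_S$.\gap

Part (i) is usually stated as the existence of an $\OD_S$ $\infty$-Borel code \cite[Theorem 3.4]{ck}. Such a
code translates uniformly into an infinitary propositional formula \cite[4.6]{orbit}, and the sets defined
by the subformulas give the construction sequence. For (ii), see \cite[\S3]{cj}, where it is shown that the
classes of an equivalence relation on the reals with wellorderable quotient are ordinal definable from any
$\infty$-Borel code for the relation. The form above follows, since in $L(\R)$ every set is a value of an
ordinal definable function on the reals.\gap

1.5. Corollary. The terms of any wellordered sequence of subsets of $2^\omega$ lie in a single
$\infty$-Borel algebra.

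Proof. The sequence is $\OD_p$ for some real $p$, and so is each term. For each term take the least $\OD_p$
construction sequence in which it occurs. Concatenate these, and apply 1.3 to the result and the algebra of
clopen sets.$\Box$\gap

1.6. Theorem(Hjorth). If $E$ is an equivalence relation on $A\subset2^\omega$, then either
$|\R/\Q|\leq|A/E|$, or $|A/E|\leq|\Pow(\kappa)|$ for some ordinal $\kappa$. (See \cite{definable} and
\cite[2.11]{orbit}.)\gap

The last two results are needed only in \S4.\gap

1.7. Theorem(Solovay, Martin--Steel). Let $\varphi(R)$ be a statement of second order arithmetic with a
predicate for a set $R\subset2^\omega\times2^\omega$. If some $R$ satisfies $\varphi$, then some $R$
satisfies $\varphi$ for which both $R$ and its complement are projections of trees on
$2\times2\times\lambda$, for an ordinal $\lambda$.\gap

This combines Solovay's theorem that there is a $\Delta^2_1$ witness with the scale property for
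$\Sigma^2_1$; see \cite[\S2]{kw} and \cite{martinsteel}.\gap

1.8. Theorem(Woodin). For every set of ordinals $S$ there is a real $x$ such that $\omega_2^{L[S,x]}$ is a
Woodin cardinal in $\HOD_S^{L[S,x]}$. (See \cite[\S5]{kw}.)\gap

All we use from 1.8 is that $S$ belongs to an inner model of ZFC in which some ordinal below the true
$\omega_1$ is measurable.\gap\gap

{\bf \S2 Generic points of analytic sets}\gap

The quotients we need are not partial orders, so we force with the paths through a directed graph.\gap

2.1. Definition. A {\it scheme} is a triple $\Gamma=(P,\rightarrow,\ell)$, where $P$ is a nonempty countable
set of {\it vertices}, $\rightarrow$ is a binary relation on $P$, and $\ell:P\rightarrow2^{<\omega}$, such
that

(i) every $p$ has a {\it successor}, that is, a $q$ with $p\rightarrow q$;

(ii) if $p\rightarrow q$ then $\ell(q)$ properly extends $\ell(p)$.

The scheme is {\it transitive} if $\rightarrow$ is. A {\it path} is an infinite sequence
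$\pi=(p_0\rightarrow p_1\rightarrow\cdots)$, starting at any vertex. The paths form a nonempty closed subset
of $P^\omega$, and each determines a real $y_\pi=\bigcup_n\ell(p_n)$, continuously in $\pi$. We say that
$\Gamma$ {\it forces} a set $B\subset2^\omega$ if $y_\pi\in B$ for a comeager set of paths $\pi$.\gap

By the Baire category theorem, no scheme forces two disjoint sets. Thus a scheme forcing an equivalence
class determines that class.

The next lemma is a version of Vop\v{e}nka's theorem in which no inner model is mentioned.\gap

2.2. Definition. Let $\A$ be an $\infty$-Borel algebra and $B\in\A$. Let $d$ be a Turing degree that
computes a member of $B$, and let $D$ be the set of reals computable from $d$. The vertices of
$\Gamma(\A,B,d)$ are the pairs $(c,s)$ such that $s\in2^{<\omega}$, $c=C\cap D$ for some $C\in\A$, and
\[\emptyset\neq c\subset B\cap N_s.\]
Set $\ell(c,s)=s$, and let $(c,s)\rightarrow(c',s')$ if $c'\subset c$ and $s'$ properly extends $s$.\gap

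2.3. Lemma. $\Gamma(\A,B,d)$ is a transitive scheme that forces $B$.

Proof. There are countably many vertices by 1.1(i), and the remaining conditions for a transitive scheme are
immediate.

Let $(A_\xi)_{\xi<\lambda}$ be a construction sequence with range $\A$. Let $W_\xi$ consist of the vertices
$(c,s)$ satisfying one of the following:

(a) $c\cap A_\xi=\emptyset$;

(b) $c\subset A_\xi$ and, if $A_\xi$ is a union of earlier terms, then $c\subset A_\eta\subset A_\xi$ for
some $\eta<\xi$.

Every vertex $(c,s)$ has a successor in $W_\xi$. Indeed, pick $y\in c$, intersect $c$ with the complement of
$A_\xi$, with $A_\xi$, or with a suitable $A_\eta$, so as to keep $y$, and then intersect with
$N_{s'}$, where $s'=y|(|s|+1)$. So the paths that meet $W_\xi$ form a dense open set. By 1.1(i) there are only
countably many distinct sets $W_\xi$, and so comeager many paths meet them all.

Let $\pi=((c_n,s_n))_n$ be such a path, and say that $\pi$ {\it enters} a set $C$ if $c_n\subset C$ for some
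$n$. We show by induction on $\xi$ that
\[y_\pi\in A_\xi\ \Leftrightarrow\ \pi\mbox{ enters }A_\xi.\]
If $A_\xi$ is clopen, this holds because $\emptyset\neq c_n\subset N_{s_n}$. If $A_\xi$ is the complement of
$A_\eta$, $\eta<\xi$, it holds because $\pi$ meets $W_\eta$ and so enters exactly one of the two sets. Suppose
that $A_\xi$ is a union of earlier terms. Since $\pi$ meets $W_\xi$, it enters $A_\xi$ if and only if it enters
some $A_\eta\subset A_\xi$ with $\eta<\xi$. By induction this happens if and only if $y_\pi\in A_\xi$.

Since $B$ is a term of the sequence and $c_0\subset B$, we have $y_\pi\in B$.$\Box$\gap

These schemes depend on $d$. The dependence will be removed by identifying vertices that look alike.\gap

2.4. Definition. For a vertex $p$ of a scheme $\Gamma$ and $\alpha<\omega_1$, the {\it $\alpha$-type} of $p$ is
defined by recursion on $\alpha$:
\[\tp_\alpha(p)=\Big(\ell(p),\ \big(\{\tp_\beta(q):p\rightarrow q\}\big)_{\beta<\alpha}\Big).\]
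If $t$ is an $\alpha$-type and $\beta\leq\alpha$, let $t|\beta$ be obtained by cutting the sequence in $t$ to
length $\beta$. Thus $\tp_\alpha(p)|\beta=\tp_\beta(p)$. For limit $\alpha$, the type $t$ is determined by the
$t|\beta$ with $\beta<\alpha$.

The vertices of the {\it quotient} $\Gamma/\alpha$ are the $\alpha$-types of vertices of $\Gamma$, each
labelled by its first coordinate. We put $t\rightarrow t'$ if $t=\tp_\alpha(p)$ and $t'=\tp_\alpha(q)$ for some
$p\rightarrow q$. Then $\Gamma/\alpha$ is a scheme, not necessarily transitive, and it belongs to $\HC$.\gap

For the rest of the section fix an analytic set $B$ and a tree $T$ on $2\times\omega$ with $B=p[T]$. We look for
a condition under which a quotient still forces $B$.\gap

2.5. Definition. Let $p$ be a vertex of a scheme and $u\in\omega^{<\omega}$. By recursion on $\alpha<\omega_1$,
call $(p,u)$ {\it $\alpha$-good} if $\ell(p)$ has an initial segment $s$ of the same length as $u$ with
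$(s,u)\in T$, and for every $\beta<\alpha$:

(a) $(q,u)$ is $\beta$-good for every successor $q$ of $p$;

(b) $(q,u^\frown n)$ is $\beta$-good for some successor $q$ of $p$ and some $n\in\omega$.\gap

An $\alpha$-good pair is $\beta$-good for all $\beta<\alpha$, and for limit $\alpha$ the converse holds. By
induction on $\alpha$, whether $(p,u)$ is $\alpha$-good depends only on $u$ and $\tp_\alpha(p)$, and not on the
scheme in which this type is realized. So for an $\alpha$-type $t$ we may call $(t,u)$ {\it good} if $(p,u)$ is
$\alpha$-good for some, equivalently every, vertex $p$ of type $t$.\gap

2.6. Lemma. If $\Gamma$ is transitive and forces $B$, then $(p,\emptyset)$ is $\alpha$-good for every vertex $p$
and every $\alpha<\omega_1$.

Proof. Let $B_u=\{y:\exists f\supset u\ ((y,f)\in[T])\}$. Let $K$ be the set of pairs $(p,u)$ such that
$|u|\leq|\ell(p)|$ and $y_\pi\in B_u$ for comeager many of the paths $\pi$ that start at $p$. Every
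$(p,\emptyset)$ is in $K$. Given a finite path $p_0\rightarrow\cdots\rightarrow p_k$, deleting the first $k$
vertices is a homeomorphism from the paths extending it onto the paths starting at $p_k$, and it does not change
$y_\pi$.

Let $(p,u)\in K$. Some member of $B_u$ extends $\ell(p)$, so $(p,u)$ is $0$-good. By the homeomorphism just
described, $(q,u)\in K$ for every successor $q$ of $p$. Also $B_u=\bigcup_nB_{u^\frown n}$, and analytic sets have
the Baire property. So there are an $n$ and a finite path $p=p_0\rightarrow\cdots\rightarrow p_k$, with $k\geq1$,
such that $y_\pi\in B_{u^\frown n}$ for comeager many of its extensions. Then $(p_k,u^\frown n)\in K$, and $p_k$ is
a successor of $p$ by transitivity. It follows by induction on $\alpha$ that all pairs in $K$ are
$\alpha$-good.$\Box$\gap

2.7. Lemma. Let $\Gamma$ be a transitive scheme that forces $B$, and let $\alpha<\omega_1$ be a limit ordinal.
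Suppose that $\Gamma/\alpha$ satisfies:

$(*)$ whenever $t$ is a vertex and $(t,u)$ is good, there are a successor $t'$ of $t$ and an $n$ such that
$(t',u^\frown n)$ is good.

Then $\Gamma/\alpha$ forces $B$.

Proof. First note that if $(t,u)$ is good and $t\rightarrow t'$, then $(t',u)$ is good. For let $p\rightarrow q$
have $\alpha$-types $t$ and $t'$. By 2.5(a), $(q,u)$ is $\beta$-good for all $\beta<\alpha$, and so it is
$\alpha$-good.

Now play the Banach--Mazur game on the paths of $\Gamma/\alpha$. The second player keeps a finite sequence $u$
such that $(t,u)$ is good, where $t$ is the last vertex played. By 2.6 she can begin with $u=\emptyset$, and by
the previous paragraph the moves of her opponent preserve this property. At her turn she appends a vertex $t'$
given by $(*)$ and replaces $u$ by $u^\frown n$. If $\pi$ is the resulting path and $f$ is the union of her
sequences $u$, then $(y_\pi,f)\in[T]$. So she has a strategy that ensures $y_\pi\in B$, and the set of such $\pi$
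is comeager.$\Box$\gap\gap

{\bf \S3 Ulm-type dichotomies for analytic classes}\gap

We first show that each quotient of the schemes in 2.2 is constant on a cone.\gap

3.1. Lemma. Let $C$ be a countable set. Suppose that to each degree $d$ in some cone is assigned a wellordered
sequence $r^d$ of distinct subsets of $C$. Then $r^d$ is constant on a cone.

Proof. Let $I$ be the set of $\xi<\omega_1$ such that the length of $r^d$ exceeds $\xi$ on a cone. For $\xi\in I$,
1.1(ii) shows that $r^d(\xi)$ has a constant value $r_\xi$ on a cone. The $r_\xi$ are distinct, so by 1.1(i) the
initial segment $I$ is a countable ordinal $\lambda$. On a cone the length of $r^d$ is at most $\lambda$. By
countable completeness, $r^d=(r_\xi)_{\xi<\lambda}$ on a cone.$\Box$\gap

3.2. Lemma. Let $\A$ be an $\infty$-Borel algebra and let $B\in\A$ be nonempty. For each $\alpha<\omega_1$ there
is a scheme $\Gamma^\alpha(\A,B)$ such that
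\[\Gamma(\A,B,d)/\alpha=\Gamma^\alpha(\A,B)\]
for a cone of $d$. Moreover, a wellorder of the vertices of $\Gamma^\alpha(\A,B)$ is uniformly definable from
$\alpha$, $B$, and a wellorder of $\A$.

Proof. Fix a wellorder of $\A$. Order the vertices $(c,s)$ of $\Gamma(\A,B,d)$ first by the least $C\in\A$ with
$c=C\cap D$, and then by $s$, using a fixed enumeration of $2^{<\omega}$. Let $r^d_\alpha$ list the $\alpha$-types
of these vertices, without repetition, in order of first occurrence.

We show by induction on $\alpha$ that $r^d_\alpha$ is constant on a cone. By the induction hypothesis and countable
completeness, there are countable sets $P_\beta$, $\beta<\alpha$, and a single cone on which $P_\beta$ is the set
of $\beta$-types for each $\beta<\alpha$. For $d$ in this cone an $\alpha$-type has the form
$(s,(Y_\beta)_{\beta<\alpha})$ with $Y_\beta\subset P_\beta$. It can therefore be identified with a subset of the
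disjoint union of $2^{<\omega}$ and the $P_\beta$. This union is countable and does not depend on $d$, so 3.1
applies.

Thus on a cone the vertex set of $\Gamma(\A,B,d)/\alpha$ is a fixed set $P_\alpha$, with a fixed wellorder. The
edge relation is a subset of $P_\alpha\times P_\alpha$, so it too is constant on a cone.$\Box$\gap

Note that $\Gamma^\alpha(\A,B)$ itself depends only on $\alpha$, $\A$ and $B$, and not on the wellorder used in the
proof.\gap

3.3. Theorem. Let $\A$ be an $\infty$-Borel algebra and let $B\in\A$ be nonempty and analytic. Then
$\Gamma^\alpha(\A,B)$ forces $B$ for almost every $\alpha<\omega_1$.

Proof. Write $\Gamma_d$ for $\Gamma(\A,B,d)$, $\Gamma^\alpha$ for $\Gamma^\alpha(\A,B)$, and $P_\alpha$ for the
vertex set of $\Gamma^\alpha$. If $t\in P_\alpha$ and $\beta<\alpha$ then $t|\beta\in P_\beta$, as one sees by taking
$d$ in both of the relevant cones. Fix a tree $T$ on $2\times\omega$ with $B=p[T]$. By 2.3 and 2.7 it suffices to
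show that $\Gamma^\alpha$ satisfies $(*)$ for almost every $\alpha$.

Suppose not. Then $(*)$ fails for almost every limit $\alpha$. Using a wellorder of $\A$ and 3.2, choose for each
such $\alpha$ a good pair $(t_\alpha,u_\alpha)$, with $t_\alpha\in P_\alpha$, at which it fails.

By countable completeness there is a $u$ with $u_\alpha=u$ for almost every $\alpha$. Likewise, since $P_\beta$ is
countable, for each $\beta<\omega_1$ there is a unique $b_\beta\in P_\beta$ with $t_\alpha|\beta=b_\beta$ for almost
every $\alpha$. Taking a diagonal intersection, almost every $\alpha$ satisfies
\[u_\alpha=u\quad\mbox{and}\quad\forall\beta<\alpha\ (t_\alpha|\beta=b_\beta).\]
Let $\alpha<\alpha'$ be two such limit ordinals. The $\alpha$-types $t_\alpha$ and $t_{\alpha'}|\alpha$ have the same
restriction to each $\beta<\alpha$, and so they are equal.

Choose $d$ with $\Gamma_d/\alpha=\Gamma^\alpha$ and $\Gamma_d/\alpha'=\Gamma^{\alpha'}$, and choose a vertex $p$ of
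$\Gamma_d$ with $\tp_{\alpha'}(p)=t_{\alpha'}$. Then $\tp_\alpha(p)=t_\alpha$. The pair $(p,u)$ is $\alpha'$-good and
$\alpha<\alpha'$, so by 2.5(b) there are a successor $q$ of $p$ and an $n$ such that $(q,u^\frown n)$ is
$\alpha$-good. Hence $t'=\tp_\alpha(q)$ is a successor of $t_\alpha$ in $\Gamma^\alpha$, and $(t',u^\frown n)$ is good.
This contradicts the choice of $(t_\alpha,u_\alpha)$.$\Box$\gap

3.4. Definition. For $\A$ and $B$ as in 3.3, $\Gamma^*(\A,B)$ is $\Gamma^\alpha(\A,B)$ for the least $\alpha$ such
that this scheme forces $B$.\gap

The tree $T$ was needed to show that such an $\alpha$ exists, but it plays no part in 3.4. This is why we never have
to choose analytic codes for the equivalence classes.\gap

3.5. Theorem. Let $E$ be an equivalence relation on $A\subset2^\omega$ whose classes are analytic. Then exactly one
of the following holds:

(I) $|A/E|\leq|2^{<\omega_1}|$;

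(II) $|\R/\Q|\leq|A/E|$.

Proof. The alternatives are exclusive by 1.1(iv). Suppose that (II) fails. By 1.6 there is an injection
$F:A/E\rightarrow\Pow(\kappa)$. For $\xi<\kappa$ let $A_\xi$ be the union of the classes $B$ with $\xi\in F(B)$. By
1.5, fix an $\infty$-Borel algebra $\A$ containing $A$ and every $A_\xi$, and fix a wellorder of $\A$.

Let $B$ be a class. Since $F$ is injective,
\[2^\omega\setminus B=(2^\omega\setminus A)\cup\bigcup_{\xi\in F(B)}(2^\omega\setminus A_\xi)\cup
\bigcup_{\xi\in\kappa\setminus F(B)}A_\xi.\]
So by 1.3 the algebra $\A_B$ generated by $\A\cup\{B\}$ is an $\infty$-Borel algebra. Each of its members has the form
$(C\cap B)\cup(C'\setminus B)$ with $C,C'\in\A$, and we wellorder $\A_B$ according to the lexicographically least such
pair.

By 3.2 this gives a wellorder of the vertices of $\Gamma^*(\A_B,B)$. Let $\Delta_B$ be the isomorphic copy of that
scheme obtained by replacing each vertex with its position in the wellorder. Then $\Delta_B$ is a scheme whose vertex
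set is a countable ordinal, and it forces $B$. Distinct classes are disjoint, so $B\mapsto\Delta_B$ is injective.
Finally, G\"odel pairing codes the schemes on countable ordinals injectively by elements of $2^{<\omega_1}$.$\Box$\gap

3.6. Corollary. Let $E$ be an analytic equivalence relation on a Polish space $X$, and let $A$ be any subset of $X$.
Then either $|A/E|\leq|2^{<\omega_1}|$ or $|\R/\Q|\leq|A/E|$.

Proof. Replacing $A$ by its saturation does not change $|A/E|$, and then 3.5 applies.$\Box$\gap

For orbit equivalence relations this is \cite[0.1]{orbit}. We turn to 0.2. Here $H(\kappa)$ consists of the sets whose
transitive closure is wellorderable and of size less than $\kappa$. The algebra attached to a class will no longer
come with a preferred wellorder, but 3.4 does not require one.\gap

3.7. Theorem. Let $A$ and $E$ be as in 3.5. If $|A/E|\leq|H(\kappa)|$ for some ordinal $\kappa$, then
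$|A/E|\leq|\HC|$.

Proof. Let $F:A/E\rightarrow H(\kappa)$ be injective, and let $p$ be a real such that $F$ is $\OD_p$. For $x\in A$ the
set $Y_x=\tc(\{F([x]_E)\})$ is wellorderable and $\OD_{p,x}$. By 1.4(ii) its members are $\OD_{p,x}$. So the canonical
wellorder of $\OD_{p,x}$ provides, uniformly in $x$, a bijection $e_x$ from an ordinal $\lambda_x$ onto $Y_x$. We may
arrange that $e_x(0)=F([x]_E)$.

Let $\lambda=\sup_x\lambda_x$, and for $\eta,\xi<\lambda$ put
\[D_\xi=\{x\in A:\xi<\lambda_x\},\qquad R_{\eta\xi}=\{x\in D_\eta\cap D_\xi:e_x(\eta)\in e_x(\xi)\}.\]
By 1.5, fix an $\infty$-Borel algebra $\A$ containing all these sets. For $\xi<\lambda$ and any set $a$, let
$C_{\xi,a}$, $C'_{\xi,a}$ and $C''_{\xi,a}$ consist of the $x\in D_\xi$ for which $e_x(\xi)=a$, $e_x(\xi)\in a$ and
$a\in e_x(\xi)$, respectively. Since each $Y_x$ is transitive,
\begin{align*}
C'_{\xi,a}&=\bigcup_{b\in a}C_{\xi,b},\\
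C_{\xi,a}&=D_\xi\cap\bigcap_{\eta<\lambda}\big((2^\omega\setminus R_{\eta\xi})\cup C'_{\eta,a}\big)\cap
\bigcap_{b\in a}C''_{\xi,b},\\
C''_{\xi,a}&=\bigcup_{\eta<\lambda}(R_{\eta\xi}\cap C_{\eta,a}).
\end{align*}

For a class $B$, let $\A_B$ be the algebra generated by $\A$ and these three kinds of sets, for $\xi<\lambda$ and
$a\in\tc(\{F(B)\})$. It contains $B=C_{0,F(B)}$. To see that it is an $\infty$-Borel algebra, take any wellorder of
$\tc(\{F(B)\})$ along which rank does not decrease. For each $a$ in turn, list the sets $C'_{\xi,a}$, then the sets
$C_{\xi,a}$, and then the sets $C''_{\xi,a}$. By the three identities this list satisfies the hypothesis of 1.3.

The algebra $\A_B$ does not depend on the wellorder just used. So $B\mapsto\Gamma^*(\A_B,B)$ is a well defined map into
$\HC$. It is injective because $\Gamma^*(\A_B,B)$ forces $B$.$\Box$\gap

The argument also gives a basis theorem. In its statement the real parameter in the analytic definition of $B$ is
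arbitrary.\gap

3.8. Corollary. Let $S$ be a set of ordinals and let $B$ be a nonempty analytic set that is $\OD_S$. Then $B$ has a
member in a generic extension of $\HOD_S$ by a partial order of size less than $\omega_1$.

Proof. By 1.4(i) and the proof of 1.3, $B$ belongs to an $\OD_S$ $\infty$-Borel algebra $\A$ with an $\OD_S$ wellorder.
So $\HOD_S$ contains a copy of $\Gamma^*(\A,B)$ on a countable ordinal. By 1.1(i), the partial order of its finite paths
has only countably many dense subsets in $\HOD_S$. Hence comeager many paths $\pi$ are generic over $\HOD_S$, and
$y_\pi\in B$ for one of these.$\Box$\gap\gap

{\bf \S4 Iterated ultrapowers and coanalytic classes}\gap

4.1. Definition. A {\it measured model} is a triple $Q=(M,U,a)$ such that

(i) $M$ is a countable transitive model of ZFC without Power Set, formulated with Collection and the wellordering
principle, and $M$ has a largest cardinal $\kappa$;

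(ii) $U$ is an $M$-ultrafilter on $\kappa$ in the sense of \cite[\S19]{kanamori}, that is, it is normal for sequences in
$M$ and weakly amenable to $M$;

(iii) $a\in M$, $a\subset\kappa$, and every bounded subset of $\kappa$ in $M$ belongs to $L_\kappa[a]$.\gap

By (i), $M$ is determined by $\Pow(\kappa)\cap M$, since its members are exactly the sets coded by subsets of $\kappa$ in
$M$.

The {\it iterates} $Q_\alpha=(M_\alpha,U_\alpha,a_\alpha)$, $\alpha<\omega_1$, are formed from $Q_0=Q$ by taking
ultrapowers at successor stages and direct limits at limit stages. We write $j_{\alpha\beta}$ for the iteration maps, and
set $a_\alpha=j_{0\alpha}(a)$ and $\kappa_\alpha=j_{0\alpha}(\kappa)$. We say that $Q_\alpha$ {\it exists} if it and all
earlier iterates are wellfounded. It is then taken to be transitive, and is again a measured model. $Q$ is {\it iterable}
if $Q_\alpha$ exists for all $\alpha<\omega_1$. The $\kappa_\alpha$ are the {\it critical points} of $Q$.\gap

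4.2. Theorem(Kunen). As far as the iterates exist:

(i) $(Q_\alpha)_\beta=Q_{\alpha+\beta}$;

(ii) $\alpha\mapsto\kappa_\alpha$ is strictly increasing and continuous;

(iii) if $\alpha<\beta$ then $j_{\alpha\beta}$ has critical point $\kappa_\alpha$, so that
$a_\beta\cap\kappa_\alpha=a_\alpha$, and $\Pow(\kappa_\alpha)\cap M_\beta=\Pow(\kappa_\alpha)\cap M_\alpha$;

(iv) if $\alpha$ is a limit, then each set in $U_\alpha$ contains $\kappa_\beta$ for all sufficiently large
$\beta<\alpha$.

(See \cite{kunen} or \cite[\S19]{kanamori}.)\gap

4.3. Lemma. Let $Q$ and $Q'$ be measured models. Suppose that $Q_\alpha$ and $Q'_{\alpha'}$ exist, that
$\kappa_\alpha=\kappa'_{\alpha'}=\lambda$, and that $a_\alpha=a'_{\alpha'}$. If $\beta<\lambda$ is a limit of common
critical points of $Q$ and $Q'$, then $Q$ and $Q'$ have a common iterate whose largest cardinal is $\beta$.

Proof. By continuity, $\beta=\kappa_\gamma=\kappa'_{\gamma'}$ for some limit ordinals $\gamma<\alpha$ and
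$\gamma'<\alpha'$. By 4.2(iii) and 4.1(iii),
\[\Pow(\beta)\cap M_\gamma=\Pow(\beta)\cap M_\alpha=\Pow(\beta)\cap L_\lambda[a_\alpha],\]
and similarly for $Q'$. Hence $M_\gamma=M'_{\gamma'}$. Also $a_\gamma=a_\alpha\cap\beta=a'_{\gamma'}$. By 4.2(iv), a set in
$U_\gamma$ and a set in $U'_{\gamma'}$ both contain all sufficiently large common critical points below $\beta$, so they
meet. As these are ultrafilters on the same algebra, $U_\gamma=U'_{\gamma'}$.$\Box$\gap

4.4. Definition. A real $y$ {\it codes} $Q$ if, in a fixed recursive way, it describes a structure on $\omega$ isomorphic
to $(M,\in,U,a)$. Let $yEy'$ if $y=y'$, or if $y$ and $y'$ code measured models that have a common iterate. Let $A$ be the
set of codes of iterable measured models.\gap

By 4.2(i), $E$ is an equivalence relation and $A$ is $E$-invariant. The set $A$ is $\Pi^1_2$, since iterability says that
in every coded iteration along a wellorder of $\omega$ all the models are wellfounded. On its face $E$ is only
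$\Sigma^1_2$, but 4.3 shows that two iterations which meet at all meet early.\gap

4.5. Lemma. $E$ is $\Pi^1_1$.

Proof. Given $y$ and $y'$, let $H=L_\rho[y,y']$ be the least admissible set containing $\omega$, $y$ and $y'$. We claim
that if $y$ and $y'$ code measured models $Q$ and $Q'$ with a common iterate, then $H$ contains $Q$, $Q'$, the collapsing
maps, and iterations of $Q$ and $Q'$ with the same last model. Granted this, $yEy'$ is expressed by a fixed $\Sigma_1$
formula over $H$, and so $E$ is $\Pi^1_1$ by the Spector--Gandy theorem (see \cite{barwise}).

If an extensional relation in an admissible set is truly wellfounded, then its transitive collapse and the collapsing map
belong to that set. So $Q,Q'\in H$. By $\Sigma$-recursion it follows that whenever $\gamma<\rho$ and $Q_\gamma$ exists, the
iteration up to and including $Q_\gamma$ belongs to $H$, and is a $\Sigma_1$ function of $\gamma$ over $H$. The same holds
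for $Q'$.

Let $Q_\alpha=Q'_{\alpha'}$ have largest cardinal $\lambda$. If $\lambda<\rho$, then $\alpha,\alpha'\leq\lambda<\rho$ and the
claim holds. Otherwise $\alpha,\alpha'\geq\rho$, and $\gamma\mapsto\kappa_\gamma$ and $\gamma\mapsto\kappa'_\gamma$ are total
$\Sigma_1$ functions from $\rho$ to $\rho$. Define
\[\varepsilon_0=0,\qquad\varepsilon_{\xi+1}=\max(\kappa_{\varepsilon_\xi},\kappa'_{\varepsilon_\xi})+1,\]
taking suprema at limits. By admissibility, $\beta=\varepsilon_{\omega^2}<\rho\leq\lambda$. For $1\leq n<\omega$ the ordinal
$\varepsilon_{\omega\cdot n}$ is a fixed point of both functions, and so it is a common critical point. By 4.3 there is a
common iterate with largest cardinal $\beta$, and we are back in the first case.$\Box$\gap

4.6. Lemma. For iterable $Q$ let $X(Q)=\bigcup_{\alpha<\omega_1}a_\alpha$. Two iterable measured models $Q$ and $Q'$ have a
common iterate if and only if $X(Q)=X(Q')$. Hence $|A/E|\leq|\Pow(\omega_1)|$.

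Proof. By 4.2(iii), $X(Q)\cap\kappa_\alpha=a_\alpha$, and $X(Q)$ is unchanged when $Q$ is replaced by an iterate. Conversely,
suppose that $X(Q)=X(Q')$. The common critical points form a club in $\omega_1$. Take a limit point $\beta$ of this club and
a member $\lambda>\beta$, and apply 4.3.$\Box$\gap

4.7. Theorem. $A/E$ does not inject into $2^{<\omega_1}$.

Proof. Suppose that $\Phi$ is an injection. For iterable $Q$, write $\Phi(Q)$ for its value at the class of the codes of
$Q$. Code the elements of $2^{<\omega_1}$ by reals in the usual way, and let $R$ be the set of pairs $(y,c)$ such that $y$
codes an iterable $Q$ and $c$ codes $\Phi(Q)$. That a set $R$ arises in this way from some injection is a statement of second
order arithmetic about $R$. So by 1.7 we may assume that there are trees $T$ and $T'$ projecting to $R$ and to its complement.

Let $\psi(T,Q,\sigma)$ be the statement that ${\rm Coll}(\omega,\tc(\{Q,\sigma\}))$ forces the existence of a pair
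$(y,c)\in p[T]$ such that $y$ codes $Q$ and $c$ codes $\sigma$.\gap

Claim 1. Let $W$ be an inner model of ZFC containing a tree $T^*$ with $p[T^*]=R$. Let $Q\in W$ be an iterable measured model
and let $\sigma\in W\cap2^{<\omega_1}$. Then $W\models\psi(T^*,Q,\sigma)$ if and only if $\sigma=\Phi(Q)$.

Here countability and projections are computed in the universe, not in $W$. By 1.1(i) there are $W$-generic filters $g$ through
every condition of the collapse. If $\psi$ holds, then $W[g]$ contains a pair in $R$ coding $Q$ and $\sigma$, so
$\sigma=\Phi(Q)$. Conversely, suppose that $\sigma=\Phi(Q)$. Each $W[g]$ contains codes $y$ and $c$ for $Q$ and $\sigma$. Then
$(y,c)\in p[T^*]$, and this holds in $W[g]$ because wellfoundedness is absolute. So $\psi$ holds in $W$.($\Box$Claim)\gap

By 1.8 there is an inner model $N$ of ZFC that contains $T$ and $T'$ and has a measurable cardinal $\kappa<\omega_1$. In $N$, let
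$U$ be a normal measure on $\kappa$, let $M=H(\kappa^+)$, and let $Z$ be the set of $a\subset\kappa$ such that every bounded
subset of $\kappa$ is in $L_\kappa[a]$. Then $Z$ has size $2^\kappa$ in $N$, since the even part of $a$ can be used to code the
bounded sets and the odd part is free. By 1.1(i), $M$ is countable, and so $Q^a=(M,U,a)$ is a measured model for each $a\in Z$.

Let $j_\alpha:N\rightarrow N_\alpha$ be the $\alpha$-th iterated ultrapower of $N$ by $U$. Every $N_\alpha$ is wellfounded. Since
$M$ is closed under $\kappa$-sequences in $N$, the $\alpha$-th iterate of $Q^a$ is $j_\alpha(Q^a)$. So $Q^a$ is iterable. Put
$\sigma_a=\Phi(Q^a)$. Since $X(Q^a)\cap\kappa=a$, 4.6 shows that $a\mapsto\sigma_a$ is injective.\gap

Claim 2. $\sigma_a\in N$ for each $a\in Z$.

Let $g\subset{\rm Coll}(\omega,M)$ be $N$-generic and let $y\in N[g]$ code $Q^a$. The section of $T$ at $y$ is illfounded, so it
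has a branch in $N[g]$. Thus $N[g]$ contains a code for $\sigma_a$, and hence $\sigma_a$ itself. Now take two mutually generic
filters $g$ and $g'$. A sequence of ordinals that lies in both $N[g]$ and $N[g']$ lies in $N$.($\Box$Claim)\gap

Claim 3. $\sigma_a$ has length less than $\kappa$ for each $a\in Z$.

Fix $\alpha<\omega_1$. Applying $j_\alpha$ pointwise to branches gives $p[T]\subset p[j_\alpha(T)]$ and
$p[T']\subset p[j_\alpha(T')]$. The tree of attempts to build a member of $p[T]\cap p[T']$ is wellfounded, so it has a rank
function in $N$. By elementarity the corresponding tree for $j_\alpha(T)$ and $j_\alpha(T')$ has a rank function, and so their
projections are disjoint. Therefore $p[j_\alpha(T)]=R$.

Since $\omega_1$ is inaccessible in $N$, the map $j_\alpha$ sends countable ordinals to countable ordinals. So
$j_\alpha(\sigma_a)\in2^{<\omega_1}$. By Claim 1, $N\models\psi(T,Q^a,\sigma_a)$, and hence
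\[N_\alpha\models\psi(j_\alpha(T),j_\alpha(Q^a),j_\alpha(\sigma_a)).\]
Apply Claim 1 to $N_\alpha$. As $j_\alpha(Q^a)$ is an iterate of $Q^a$, we get
\[j_\alpha(\sigma_a)=\Phi(j_\alpha(Q^a))=\Phi(Q^a)=\sigma_a.\]
If the length $\delta$ of $\sigma_a$ were at least $\kappa$, we would have $\delta=j_\alpha(\delta)\geq j_\alpha(\kappa)\geq\alpha$
for every $\alpha<\omega_1$. But $\delta$ is countable.($\Box$Claim)\gap

By the three claims, $a\mapsto\sigma_a$ is definable in $N$ from $T$, $M$ and $U$, and it is an injection from $Z$ into
$(2^{<\kappa})^N$. In $N$ the first set has size $2^\kappa$ and the second has size $\kappa$, a contradiction.$\Box$\gap

4.8. Proof of 0.3 and 0.4. In view of 4.5, 4.6, 1.1(iv) and 4.7, for 0.3 it remains only to rule out an injection
$F:A/E\rightarrow\HC$. Given one, replace each class $B$ by the set of reals coding the countable structure
$(\tc(\{F(B)\}),\in)$. These sets are nonempty, analytic and pairwise disjoint. So they are the classes of an equivalence
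relation to which 3.5 applies, and whose quotient is in bijection with $A/E$. But alternative (I) contradicts 4.7, and
alternative (II) contradicts 4.6 and 1.1(iv).

In 0.4, (iii) implies (i) and (ii) by 3.5 and 3.7. Suppose that $\Lambda$ contains a set $C$ that is not analytic. By Wadge's
lemma every coanalytic subset of $2^\omega$ is a continuous preimage of $C$, and so belongs to $\Lambda$. In particular the
classes of $E|A$ belong to $\Lambda$. By 0.3 this relation refutes (i). Since $\Pow(\omega_1)\subset H(\omega_2)$, it also refutes
(ii).$\Box$\gap

The example has complete invariants in $\Pow(\omega_1)$. We have not determined whether this is the general bound for coanalytic
classes.\gap

4.9. Question. Let $E$ be an equivalence relation on a set of reals $A$, with all classes coanalytic. If $\R/\Q$ does not inject
into $A/E$, must $A/E$ inject into $\Pow(\omega_1)$?

\begin{thebibliography}{99}

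\bibitem{barwise} J. Barwise, {\it Admissible sets and structures}, Springer, 1975.

\bibitem{ck} A. E. Caicedo and R. Ketchersid, A trichotomy theorem in natural models of $AD^+$, in
{\it Set theory and its applications}, Contemporary Mathematics 533 (2011), 227--258.

\bibitem{chan} W. Chan, Ordinal definability and combinatorics of equivalence relations, arXiv:1711.04353.

\bibitem{cj} W. Chan and S. Jackson, Cardinality of wellordered disjoint unions of quotients of smooth
equivalence relations, arXiv:1903.03902.

\bibitem{cm} W. Chan and M. Magidor, When an equivalence relation with all Borel classes will be Borel
somewhere?, arXiv:1608.04913.

\bibitem{harrington} L. Harrington, Analytic determinacy and $0^\sharp$, {\it Journal of Symbolic Logic} 43
(1978), 685--693.

\bibitem{definable} G. Hjorth, A dichotomy for the definable universe, {\it Journal of Symbolic Logic} 60
(1995), 1199--1207.

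\bibitem{orbit} G. Hjorth, Orbit cardinals: On the effective cardinalities arising as quotient spaces of the
form $X/G$ where $G$ acts on a Polish space $X$, {\it Israel Journal of Mathematics} 111 (1999), 221--261.
Numbered references are to the preprint arXiv:math/9611207.

\bibitem{hjorthkechris} G. Hjorth and A. S. Kechris, Analytic equivalence relations and Ulm-type
classifications, {\it Journal of Symbolic Logic} 60 (1995), 1273--1300.

\bibitem{kanamori} A. Kanamori, {\it The higher infinite}, second edition, Springer, 2003.

\bibitem{kanovei} V. Kanovei, On a Glimm--Effros dichotomy and an Ulm-type classification in Solovay model,
arXiv:math/9507213.

\bibitem{kw} P. Koellner and W. H. Woodin, Large cardinals from determinacy, in {\it Handbook of set theory},
Springer, 2010, 1951--2119.

\bibitem{kunen} K. Kunen, Some applications of iterated ultrapowers in set theory, {\it Annals of
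Mathematical Logic} 1 (1970), 179--227.

\bibitem{martinsteel} D. A. Martin and J. R. Steel, The extent of scales in $L(\R)$, in {\it Cabal Seminar
79--81}, Lecture Notes in Mathematics 1019, Springer, 1983, 86--96.

\bibitem{stern} J. Stern, On Lusin's restricted continuum problem, {\it Annals of Mathematics} 120 (1984),
7--37.

\end{thebibliography}

\end{document}
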